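# A short proof of the local time approximation for sticky diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostakis proved that rescaled Riemann sums along a sticky Itô diffusion converge to its local time at the sticky point. We give a proof of about one page. By symmetry, the transition density is a difference of two nonincreasing functions of time, and the Riemann sums of a monotone function telescope. The proof needs no explicit kernel, change of measure or smoothing of the test function. It covers all normalizing sequences $u_n=o(n)$ at once, and it applies to arbitrary speed measures.

## 1. The theorem

Let $I$ be an interval with $0$ in its interior. Let $\sigma:I\to(0,\infty)$ be continuous, let $\mu:I\to\mathbb R$ be locally integrable, and let $\rho\ge0$. Following [1, §4.1], the *sticky Itô diffusion* with parameters $(\rho,\mu,\sigma)$ is the diffusion $X$ on $I$, assumed non-exploding, with scale function and speed measure

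$$
s(y)=\int_0^y \exp\Big(-\int_0^z\frac{2\mu}{\sigma^2}\Big)dz,\qquad
m(dy)=w(y)\,dy+\rho\,\delta_0(dy),\qquad w=\frac{2}{s'\sigma^2}.
$$

Let $L$ be its semimartingale local time at $0$:

$$
L_t=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^t \mathbf 1_{\{0\le X_r<\varepsilon\}}\,d\langle X\rangle_r .
$$

We write $\lambda(g)=\int_{\mathbb R}g(y)\,dy$. The abbreviation "ucp" means locally uniformly in time, in probability.

**Theorem 1.** *Let $g:\mathbb R\to\mathbb R$ be bounded and integrable, with $g(0)=0$. Let $u_n\to\infty$ and $u_n/n\to0$. Then, for every starting point $x\in I$,*

$$
\frac{u_n}{n}\sum_{i=1}^{\lfloor nt\rfloor}g\big(u_nX_{(i-1)/n}\big)\longrightarrow\frac{\lambda(g)}{\sigma(0)^2}\,L_t
\qquad\text{ucp under }\mathbb P_x. \tag{1}
$$

**The constant.** In [1, Theorem 1.2] the constant is printed as $\lambda(g)/\sigma(0)$. With the local time defined there, which is $L$, the denominator must be $\sigma(0)^2$.

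To see this, let $Y$ be a sticky Brownian motion ($\mu=0$, $\sigma=1$) and let $X=cY$ with $c>0$. Then $X$ has $\sigma\equiv c$ and $L(X)=cL(Y)$. The result for $Y$, applied to $g(c\,\cdot)$, gives the limit $\lambda(g)L(Y)/c=\lambda(g)L(X)/c^2$. The factor is lost in [1, §5.1], where $X/\sigma(0)$ is replaced by $X$ inside $g$.

With this correction, Theorem 1 contains the main theorem of [1].

### Previous results

For non-sticky diffusions with regular coefficients, (1) is due to Jacod [8]. I know of two proofs in the sticky case.

* **Anagnostakis [1]** assumes that $u_n=o(\sqrt n)$, that $g$ vanishes near $0$, that $\sigma\in C^1$, and that a Girsanov density is a martingale. He first treats sticky Brownian motion, using scaling, Gaussian bounds on its explicit kernel, and Lipschitz approximation of $g$. He then derives a pathwise equation for $X$ and applies the Girsanov and Lamperti transformations.

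* **Anagnostakis and Mazzonetto [2]** have the strongest previous result. They allow $u_n=o(n)$, as conjectured in [1], require only $g(0)=0$, and include skew and oscillating thresholds. They assume that $\sigma$ is piecewise $C^1$, together with a local equivalence of laws. Their proof uses kernel estimates for skew-sticky Brownian motion and treats three regimes of $u_n$ separately. A chain of reductions then gives the general case.

### What is new

The main contribution is the proof in Section 3. It works directly with $X$, does not distinguish regimes of $u_n$, and uses no result from [1], [2] or [8]. It also removes the differentiability assumption on $\sigma$ and the change-of-measure assumption.

The same argument gives a non-asymptotic error bound (Lemma 4) and a theorem for arbitrary speed measures (Theorem 2). To my knowledge both are new.

The second-moment expansion in Lemma 4 comes from Dynkin's theory of additive functionals [5, Ch. 6]. Ganychenko and Kulik [6] applied it to Riemann sums, assuming pointwise bounds on a Lebesgue transition density and its time derivative. A sticky diffusion has no Lebesgue transition density. We replace those bounds by Lemma 3, which combines two classical tools, $L^2$-contractivity and polarization. Altmeyer and Chorowski [3] earlier used the $L^2$ theory of the semigroup to bound Riemann-sum errors for stationary processes.

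## 2. Textbook facts and a general statement

A *diffusion* here is a regular, continuous, strong Markov process on an interval $I$, with infinite lifetime and no absorbing endpoint. Its speed measure $m$ is finite on compact subsets of $I$. We normalize so that Brownian motion has $s(y)=y$ and $m(dy)=2\,dy$.

We use two facts, which hold for every such diffusion.

**(A) Symmetric density** ([7, §4.11], [4, §II.1]). There is a jointly continuous function $p_t(y,z)=p_t(z,y)\ge0$ on $(0,\infty)\times I^2$ such that

$$
P_tf(y):=\mathbb E_yf(X_t)=\int p_t(y,z)f(z)\,m(dz),\qquad
p_{t+r}(y,z)=\int p_t(y,\xi)p_r(\xi,z)\,m(d\xi).
$$

For each $\alpha>0$, the Green function $R_\alpha(y,z)=\int_0^\infty e^{-\alpha t}p_t(y,z)\,dt$ is finite and continuous.

**(B) Occupation formula** ([7, §5.4], [4, §II.2], [10, §V.49]). There is a jointly continuous field $\ell_t^y$, nondecreasing in $t$ and zero for $y\notin X([0,t])$, such that almost surely

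$$
\int_0^tf(X_r)\,dr=\int f(y)\,\ell_t^y\,m(dy)\qquad\text{for all } t\ge0 \text{ and Borel } f\ge0 .
$$

For interior $y$, the process $2\ell^y$ is the local time of the semimartingale $s(X)$ at $s(y)$.

We prove the following statement and then specialize it.

**Theorem 2.** *Let $X$ be a diffusion and let $\nu$ be a Radon measure on $I$. Let $f_n\ge0$ be bounded Borel functions such that*

$$
\frac{\|f_n\|_\infty}{n}\to0,\qquad \int\varphi f_n\,dm\to\int\varphi\,d\nu\quad\text{for all }\varphi\in C_c(I).
$$

*Then, for every $x\in I$,*

$$
V^n_t:=\frac1n\sum_{i=1}^{\lfloor nt\rfloor}f_n\big(X_{(i-1)/n}\big)\longrightarrow A_t:=\int\ell_t^y\,\nu(dy)\qquad\text{ucp under }\mathbb P_x .
$$

## 3. The proof

Fix a compact set $K\subset I$ and put

$$
G(t)=\sup_{y\in K}\int_0^tp_r(y,y)\,dr\;\le\; e\,\sup_{y\in K}R_{1/t}(y,y)<\infty .
$$

As $\alpha\uparrow\infty$, the continuous functions $y\mapsto R_\alpha(y,y)$ decrease to $0$. Dini's theorem therefore gives

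$$
G(t)\to0\qquad\text{as }t\downarrow0. \tag{2}
$$

In the next two lemmas, $f\ge0$ is a bounded Borel function that vanishes off $K$, and $\|f\|_1=\int f\,dm$.

**Lemma 3.** *For each $y\in K$ there are nonincreasing functions $a_y\ge b_y\ge0$ on $(0,\infty)$ such that, for all $t>0$,*

$$
P_tf(y)=a_y(t)-b_y(t),\qquad \int_0^ta_y(r)\,dr\le\|f\|_1\,G(t).
$$

*Proof.* By Jensen's inequality and symmetry, $\int(P_r\phi)^2dm\le\int P_r(\phi^2)\,dm=\int\phi^2dm$. So $P_r$ is a contraction of $L^2(m)$. For $z\in K$, (A) gives

$$
q_t^\pm(z):=p_t(y,y)+p_t(z,z)\pm2p_t(y,z)=\big\|p_{t/2}(y,\cdot)\pm p_{t/2}(z,\cdot)\big\|_{L^2(m)}^2 .
$$

Since $P_r$ maps $p_t(y,\cdot)\pm p_t(z,\cdot)$ to $p_{t+r}(y,\cdot)\pm p_{t+r}(z,\cdot)$, both $q_t^+(z)$ and $q_t^-(z)$ are nonnegative and nonincreasing in $t$. Set

$$
a_y(t)=\tfrac14\int q_t^+f\,dm,\qquad b_y(t)=\tfrac14\int q_t^-f\,dm .
$$

Then $a_y(t)-b_y(t)=P_tf(y)\ge0$. Moreover,

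$$
a_y(t)\le a_y(t)+b_y(t)=\tfrac12\int\big(p_t(y,y)+p_t(z,z)\big)f(z)\,m(dz).
$$

Integrating in time gives the stated bound. ∎

**Lemma 4.** *Let $x\in K$, $h>0$ and $t=Nh$ with $N\in\mathbb N$. Put $\delta=h\|f\|_\infty+\|f\|_1G(h)$. Then*

$$
\mathbb E_x\Big[\Big(h\sum_{k=1}^Nf(X_{kh})-\int_0^tf(X_r)\,dr\Big)^2\Big]\le4\,\delta\,\|f\|_1\,G(t).
$$

*Proof.* Put $\bar r=h\lceil r/h\rceil$, $D_r=f(X_{\bar r})-f(X_r)$ and $Z_r=\int_r^tD_v\,dv$. The error to be estimated is $Z_0$, and

$$
Z_0^2=2\int_0^t\big(f(X_{\bar r})-f(X_r)\big)Z_r\,dr. \tag{3}
$$

Fix $r\in(0,t]$, and let $\tau$ be either of the deterministic times $r$ and $\bar r$. With $(\mathcal F_t)$ the filtration of $X$, we claim that

$$
\big|\mathbb E_x[Z_r\mid\mathcal F_\tau]\big|\le\delta\qquad\text{on }\{X_\tau\in K\}. \tag{4}
$$

First, $|Z_r-Z_\tau|\le h\|f\|_\infty$. Next, with $y=X_\tau$, the Markov property gives

$$
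\mathbb E_x[Z_\tau\mid\mathcal F_\tau]=\int_\tau^t\big(P_{\bar v-\tau}f(y)-P_{v-\tau}f(y)\big)\,dv. \tag{5}
$$

Let $c$ be $a_y$ or $b_y$. Since $c$ is nonnegative and nonincreasing, and $v\le\bar v\le v+h$,

$$
0\le\int_\tau^t\big(c(v-\tau)-c(\bar v-\tau)\big)dv
\le\int_0^t\big(c(v)-c(v+h)\big)dv
\le\int_0^hc(v)\,dv\le\|f\|_1G(h).
$$

So (5) is a difference of two numbers in $[0,\|f\|_1G(h)]$, which proves (4).

Since $f$ vanishes off $K$, (4) and Lemma 3 give

$$
\big|\mathbb E_x[f(X_\tau)Z_r]\big|\le\delta\,P_\tau f(x)\le\delta\,a_x(\tau)\le\delta\,a_x(r).
$$

Using this for both terms of (3), we get $\mathbb E_x[Z_0^2]\le4\delta\int_0^ta_x(r)\,dr\le4\delta\|f\|_1G(t)$. ∎

**Proof of Theorem 2.** Fix $t>0$. The function $y\mapsto\ell_t^y$ belongs to $C_c(I)$, so by (B)

$$
\int_0^tf_n(X_r)\,dr=\int\ell_t^y\,f_n(y)\,m(dy)\longrightarrow A_t\qquad\text{almost surely.} \tag{6}
$$

Let $K\subset I$ be a compact interval containing $x$. Testing against some $\varphi\in C_c(I)$ with $\varphi\ge\mathbf 1_K$ shows that $\sup_n\|f_n\mathbf 1_K\|_1<\infty$. Apply Lemma 4 with $f=f_n\mathbf 1_K$, $h=1/n$ and $N=\lfloor nt\rfloor$. By (2) and $\|f_n\|_\infty/n\to0$, the error in that lemma tends to $0$ in $L^2(\mathbb P_x)$.

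On the event $\{X([0,t])\subset K\}$, this error differs from $V_t^n-\int_0^tf_n(X_r)\,dr$ only by end terms, of total size at most $2\|f_n\|_\infty/n$. The probability of the event tends to $1$ as $K\uparrow I$. Together with (6), this shows that $V_t^n\to A_t$ in probability.

Finally, $V^n$ and $A$ are nondecreasing. Hence, for $0=t_0<\dots<t_k=T$,

$$
\sup_{t\le T}|V_t^n-A_t|\le\max_j|V^n_{t_j}-A_{t_j}|+\max_j\,(A_{t_{j+1}}-A_{t_j}).
$$

The process $A$ is continuous by dominated convergence. Let $n\to\infty$, and then let the mesh tend to $0$. ∎

**Proof of Theorem 1.** By linearity we may assume $g\ge0$. We may also assume that $g$ is Borel. Indeed, by (A), changing $g$ on a Lebesgue-null set not containing $0$ almost surely affects only the term $i=1$, which is $O(u_n/n)$.

Put $f_n(y)=u_ng(u_ny)$. Then $\|f_n\|_\infty/n\to0$. Since $f_n(0)=0$, the atom of $m$ contributes nothing to $f_n\,dm$. For $\varphi\in C_c(I)$, the function $\varphi w$, extended by $0$ outside $I$, is bounded and continuous at $0$. Dominated convergence gives

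$$
\int\varphi f_n\,dm=\int_{\mathbb R}g(z)\,(\varphi w)(z/u_n)\,dz\longrightarrow\frac{2\lambda(g)}{\sigma(0)^2}\,\varphi(0). \tag{7}
$$

By Theorem 2, the left side of (1) converges ucp to $\lambda(g)\sigma(0)^{-2}\cdot2\ell^0_t$.

It remains to check that $2\ell^0=L$, which is the usual change of variables for local times [9, Exercise VI.1.23]. The function $s^{-1}$ has a locally absolutely continuous derivative, so $X$ is a semimartingale, and $d\langle s(X)\rangle=s'(X)^2d\langle X\rangle$. Since $s(0)=0$, $s'(0)=1$ and $s'$ is continuous,

$$
2\ell_t^0=\lim_{\varepsilon\downarrow0}\frac1{s(\varepsilon)}\int_0^t\mathbf 1_{\{0\le X_r<\varepsilon\}}\,s'(X_r)^2\,d\langle X\rangle_r=L_t. \qquad ∎
$$

## 4. Further consequences

Nothing in this section is needed for Theorem 1.

**Estimating the stickiness.** Apply Theorem 2 to a sticky Itô diffusion, with $f_n=\mathbf 1_{\{0\}}$ and $\nu=\rho\delta_0$. It gives

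$$
\frac1n\sum_{i=1}^{\lfloor nt\rfloor}\mathbf 1_{\{X_{(i-1)/n}=0\}}\longrightarrow\frac\rho2L_t\qquad\text{ucp}.
$$

If $\lambda(g)\ne0$, dividing by (1) shows that

$$
\frac{2\lambda(g)}{\sigma(0)^2\,u_n}\cdot
\frac{\sum_{i=1}^{\lfloor nt\rfloor}\mathbf 1_{\{X_{(i-1)/n}=0\}}}{\sum_{i=1}^{\lfloor nt\rfloor}g(u_nX_{(i-1)/n})}\longrightarrow\rho
$$

in probability on $\{L_t>0\}$. Up to a null set, this is the event that $X$ hits $0$ before time $t$. We thus recover [1, Corollary 1.3], with the corrected constant.

**Skew, oscillating and reflecting thresholds.** Let $X$ be any diffusion with $m(dy)=w(y)\,dy+\rho\delta_0(dy)$. Suppose that $w$ is locally bounded on $I$ and, after extension by $0$ outside $I$, has one-sided limits at $0$. Splitting the integral in (7) at $0$ shows that the left side of (1) converges ucp to

$$
\Big(w(0-)\int_{-\infty}^0g(z)\,dz+w(0+)\int_0^\infty g(z)\,dz\Big)\,\ell_t^0 .
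$$

This covers the thresholds considered in [2]. The path-dependent drifts allowed there are assumed to give a law locally equivalent to that of such a diffusion. Convergence in probability therefore carries over to them.

**A rate for sticky Brownian motion.** Rates are not treated in [1] or [2]. Lemma 4 gives an upper bound.

**Proposition 5.** *Let $I=\mathbb R$, $\mu=0$ and $\sigma=1$. Let $g$ be bounded, Borel and compactly supported, with $g(0)=0$, and let $1\le u_n\le n$. Then*

$$
\Big\|\frac{u_n}{n}\sum_{i=1}^{\lfloor nt\rfloor}g\big(u_nX_{(i-1)/n}\big)-\lambda(g)L_t\Big\|_{L^2(\mathbb P_x)}
\le C\Big(\sqrt{\frac{u_n}{n}}+\frac1{\sqrt{u_n}}\Big),
$$

*where $C$ depends only on $g$ and $t$. For $u_n=\sqrt n$ the bound is $2Cn^{-1/4}$.*

*Proof.* Assume $g\ge0$ and put $f_n(y)=u_ng(u_ny)$. Here $X$ is a continuous local martingale with local times $L^y=2\ell^y$, and

$$
\langle X\rangle_t=\int L_t^y\,dy\le\int\ell_t^y\,m(dy)=t.
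$$

Tanaka's formula then gives $\mathbb E_xL_t^y\le\mathbb E_x|X_t-x|\le\sqrt t$.

Taking expectations in (B), we get $\int_0^tp_r(x,y)\,dr\le\sqrt t/2$ for $m$-almost every $y$. By continuity of $p$ and Fatou's lemma, this holds for every $y$. Hence $G(t)\le\sqrt t/2$ for every $K$.

Since $\|f_n\|_1=2\lambda(g)$, Lemma 4 and the end-term bound above show that the statistic is within $C(\sqrt{u_n/n}+n^{-1/4})$, in $L^2$, of

$$
\int_0^tf_n(X_r)\,dr=\int g(z)\,L_t^{z/u_n}\,dz .
$$

Let $J$ be the interval between $0$ and $y$. Subtracting Tanaka's formulas at these two levels gives

$$
\|L_t^y-L_t^0\|_{L^2}\le2|y|+2\Big(\int_J\mathbb E_xL_t^z\,dz\Big)^{1/2}\le2|y|+2t^{1/4}|y|^{1/2}.
$$

So $\int g(z)L_t^{z/u_n}dz$ is within $Cu_n^{-1/2}$ of $\lambda(g)L_t$ in $L^2$. To finish, note that $2n^{-1/4}\le\sqrt{u_n/n}+u_n^{-1/2}$. ∎
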